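\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.0in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\ur}{u_{\mathrm{ref}}}
\newcommand{\vr}{v_{\mathrm{ref}}}
\newcommand{\ui}{u_{\mathrm{in}}}
\newcommand{\Sign}{\operatorname{Sign}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}
\journal{}

\begin{document}
\begin{frontmatter}
\title{The sharp uniqueness threshold and the optimal sign-graph rate for an active Cahn--Hilliard equation on Riemannian manifolds}
\author{Claude}
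\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when weak solutions of
\[
\partial_tu=\Delta\bigl(u^3-u-\mu\Delta u-\nu a(\Delta u)|\nabla u|\bigr)+\lambda(x)\bigl(b(\ur)-b(u)\bigr)
\]
on a compact $d$-dimensional Riemannian manifold are unique. The classifier $a$ is bounded and monotone, and may be the sign graph. The anchoring law $b$ is monotone and grows like $|r|^{q-1}$, with $q>6$. Mitrovi\'c, Novak and \v{S}ukurica constructed solutions in every dimension and proved uniqueness for $d=2$.

We show that, under their hypotheses, uniqueness holds for all anchoring laws and all data if and only if $d\le q$. For $d>q$ it persists if $\ur\in L^d$ or if $b$ is the power law. It fails, for every classifier, for a suitable $b$ and a reference state bounded by $C/\dist(\cdot,x_*)$. In these uniqueness cases the active flux is unique as well, and the solutions for $a_N(r)=\frac2\pi\arctan(Nr)$ converge to the sign-graph solution at the rate $N^{-1/2}$, which is optimal.
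\end{abstract}

\begin{keyword}
Cahn--Hilliard equation \sep Riemannian manifolds \sep non-uniqueness \sep Morrey estimates \sep maximal monotone graph \sep convergence rate
\end{keyword}
\end{frontmatter}

\section{Introduction}

\subsection{The active equation and its uniqueness problem}

The Cahn--Hilliard equation is a gradient flow in $H^{-1}$, and its uniqueness theory rests on the monotonicity of the cubic force in that metric. Mitrovi\'c, Novak and \v{S}ukurica \cite{MNS} introduced the non-variational model
\begin{equation}\label{eq}
\partial_tu=\Delta\bigl(W'(u)-\mu\Delta u-\nu\xi|\nabla u|\bigr)+\lambda(x)\bigl(b(\ur)-b(u)\bigr),
\qquad \xi\in\mathcal A(\Delta u),
\end{equation}
on a compact Riemannian manifold $M$ of dimension $d$. Here $W'(u)=u^3-u$, and the classifier $\mathcal A$ is a bounded non-decreasing function or the graph $\Sign=\partial|\cdot|$. The anchoring law $b$ is non-decreasing and grows like $|r|^{q-1}$, where $q>6$.

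For $\ui\in L^2$ and $\ur\in L^q$ they obtain weak solutions in every dimension. They also show that the solutions for $a_N(r)=\frac2\pi\arctan(Nr)$ converge along subsequences to solutions for $\Sign$. Uniqueness, stability and convergence of the whole family are proved there for $d=2$, and no rate is established.

\subsection{Analytical obstruction and the two mechanisms}

The active and anchoring terms have a good sign in $L^2$, whereas the cubic term has one in $H^{-1}$. An $L^2$ estimate for the difference $w$ of two solutions must therefore control $\int u^4w^2$. The energy bounds do this for $d\le2$. In higher dimensions they are supercritical for the relevant scaling $u\sim1/|x|$. Since $b$ may be constant on long intervals, its monotonicity does not in general close the estimate either.

Our first mechanism is local. On a ball of radius $r$, absorption forces the average size of $u$ down to $r^{-4/(q-2)}$ plus the average size of $\ur$, whatever the initial datum. For $q>6$ the first quantity is much smaller than $1/r$. So only $\ur$ can reach the critical size, and an $L^q$ function can do so only if $d>q$.

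The second mechanism operates when $\ur$ is critical. The conflict between the two metrics then produces a real instability. We place copies of an unstable cell at scales $K^{-k}$ and couple them so that each one sets off the next larger one. A disturbance then arrives from infinitely small scales in arbitrarily short time.

\subsection{Main results and their significance}

\begin{enumerate}[(i)]
\item Theorem~\ref{thm:unique} gives uniqueness and Lipschitz stability under the hypotheses of \cite{MNS} whenever $d\le q$, and thus always for $d\le6$. It covers every dimension if $\ur\in L^{\max\{q,d\}}$ or if $b(r)=|r|^{q-2}r$. The stability constant does not depend on the initial data. The flux $\xi|\nabla u|$ is also unique, so the multiplier $\xi$ is determined wherever $\nabla u\ne0$.
\item Theorem~\ref{thm:rate} shows in the same cases that
\[
\|u_N-u\|_{L^\infty(0,T;L^2)\cap L^2(0,T;H^2)}\le CN^{-1/2},
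\]
and that the exponent cannot be improved.
\item Theorem~\ref{thm:non} shows that for $d>q$ uniqueness fails for some admissible $b$ and some $\ur\in\bigcap_{p<d}L^p$. This happens on every manifold and for every classifier, including $\Sign$.
\end{enumerate}
Thus both the threshold $d\le q$ and the exponent in the condition $\ur\in L^d$ are sharp.

\subsection{Relation to earlier work}

The closest work is \cite{MNS}. We use its existence theorems and its splitting of the difference of two active fluxes. Its Euclidean predecessor \cite{MN} has no double-well term and treats entropy solutions.

Local bounds for higher-order equations with absorption go back to Bernis \cite{Bernis}. We need such a bound at each fixed time and above $L^4$, and obtain it from a variant of the time averaging of Landes \cite{Landes}. It is then combined with the Fefferman--Phong inequality \cite{Fefferman,SW}. The case of the power law is elementary. It parallels the use of absorption for the Brinkman--Forchheimer equations \cite{HR}.

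In the counterexample, growth is detected by signed test functions, as in Kaplan's method \cite{Kaplan}. Choosing the force so that a prescribed unstable state is a solution is an idea used in \cite{ABC}. Chains of rescaled devices appear in Tao's blow-up construction \cite{Tao}, and non-uniqueness through an inverse cascade appears in \cite{Palasek,CP}. Those papers concern fluid equations, and none of their results is used here.

\subsection{Organization of the paper}

Section~\ref{sec:model} fixes the setting. Section~\ref{sec:unique} proves the local bound and uniqueness, and Section~\ref{sec:rate} the convergence rate. Section~\ref{sec:non} constructs the counterexample.

\section{Model and preliminaries}\label{sec:model}

\subsection{Assumptions and weak solutions}

Let $(M,g)$ be smooth, compact and connected, with smooth and possibly empty boundary. Let $H_D^2$ consist of the functions in $H^2(M)$ that vanish on $\partial M$, and let $H^{-2}$ be its dual. We put $Q_T=(0,T)\times M$ and $\mathcal Y=H_D^2\cap L^q$. We write $\|\cdot\|$ for the spatial $L^2$ norm, $s_-=\max\{-s,0\}$, and
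\[
\|w\|_E^2=\sup_{t\le T}\|w(t)\|^2+\int_0^T\|\Delta w\|^2\,dt .
\]

\begin{assumption}\label{ass}
We have $\mu,\nu>0$, $q>6$, $\ui\in L^2$ and $\ur\in L^q$. The coefficient $\lambda$ is measurable, with $0<\lambda_*\le\lambda\le\lambda^*$. The law $b$ is continuous and non-decreasing, $b(0)=0$, and for positive constants $c_0,c_1,c_2$
\[
b(r)r\ge c_0|r|^q-c_1,\qquad |b(r)|\le c_2(1+|r|^{q-1}).
\]
The classifier $\mathcal A$ is either $\Sign$ or a non-decreasing $C^1$ function vanishing at $0$, and $|\mathcal A|\le M_a$.
\end{assumption}

This assumption is in force throughout. A constant is \emph{structural} if it depends only on $(M,g)$ and the numbers appearing in it.

\begin{definition}
A weak solution is a pair $(u,\xi)$ such that
\[
u\in C([0,T];L^2)\cap L^2(0,T;H_D^2)\cap L^q(Q_T),\qquad u(0)=\ui,\qquad \xi\in\mathcal A(\Delta u)\ \text{a.e.},
\]
and, with $\mathfrak m=W'(u)-\mu\Delta u-\nu\xi|\nabla u|$,
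\begin{equation}\label{weak}
\langle\partial_tu,\varphi\rangle=\int_M\mathfrak m\,\Delta\varphi+\int_M\lambda\bigl(b(\ur)-b(u)\bigr)\varphi
\qquad\text{for all }\varphi\in\mathcal Y\text{ and a.e. }t.
\end{equation}
\end{definition}

This is the notion of \cite{MNS}, where a dense subspace of $\mathcal Y$ is used. Since $\partial_tu\in L^2(0,T;H^{-2})+L^{q'}(Q_T)$, continuity in $L^2$ is automatic. The chain rule holds for $\|u\|^2$, also with a smooth weight. \emph{Weak solutions exist under Assumption~\ref{ass}}, by \cite[Theorems 3.4 and 4.2]{MNS}.

\subsection{Two auxiliary estimates}

\begin{lemma}\label{lem:diff}
Let $(u,\xi)$ and $(v,\xi')$ be weak solutions, possibly with different data and classifiers. Put $w=u-v$ and $F=\lambda(b(\ur)-b(\vr))$. Then
\begin{multline}\label{diff}
\frac d{dt}\|w\|^2+\mu\|\Delta w\|^2+2\int\lambda(b(u)-b(v))w\\
\le C\bigl(\|u^3-v^3\|^2+\|w\|^2+\|F\|_{H^{-2}}^2\bigr)-2\nu\int(\xi-\xi')|\nabla u|\Delta w
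\end{multline}
with $C$ structural. Moreover, let $u^n$ be weak solutions with a common classifier and reference state, and let $u^n(0)$ converge in $L^2$. Then a subsequence converges in $\|\cdot\|_E$ to a weak solution.
\end{lemma}

\begin{proof}
Test the difference of the equations with $w$. As in \cite{MNS}, write
\[
\xi|\nabla u|-\xi'|\nabla v|=(\xi-\xi')|\nabla u|+\xi'(|\nabla u|-|\nabla v|).
\]
The last term is bounded by $M_a|\nabla w|$, and $\|\nabla w\|^2\le\|w\|\|\Delta w\|$. Young's inequality gives \eqref{diff}.

Testing with $u^n$ bounds the sequence in $\|\cdot\|_E$ and in $L^q(Q_T)$. By the Aubin--Lions lemma a subsequence converges in $L^2(Q_T)$, hence in $L^6(Q_T)$. For a common classifier the last term of \eqref{diff} is non-positive, so this subsequence is Cauchy in $\|\cdot\|_E$. Maximal monotonicity of $\mathcal A$ allows us to pass to the limit.
\end{proof}

\begin{lemma}\label{lem:FP}
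Let $0<\rho\le1$. Suppose that $r^{5-d}\int_{B_r(x)}|v|^5\le\kappa^5$ for all $x\in M$ and $r\le\rho$. Then
\[
\int v^4w^2\le C(M)\kappa^4\bigl(\|\Delta w\|^2+\rho^{-4}\|w\|^2\bigr)\qquad\text{for }w\in H_D^2 .
\]
\end{lemma}

\begin{proof}
Use charts, extension across $\partial M$, and a partition of unity at scale $\rho$. It then suffices to prove $\int v^4w^2\le C\kappa^4\|\Delta w\|^2$ in $\R^d$, for $v$ and $w$ supported in a ball of radius $\rho$. If $d\le5$, this follows from H\"older's inequality and $H^2\subset L^{10}$.

If $d\ge6$, the hypothesis extends to all radii. The Fefferman--Phong inequality, in the form of \cite[Theorem 1]{SW}, states the following. If $s>1$, $V\ge0$ and $r^4(r^{-d}\int_{B_r}V^s)^{1/s}\le A$ for all balls, then $\int V|(-\Delta)^{-1}f|^2\le CA\int f^2$. Take $V=v^4$ and $s=5/4$.
\end{proof}

\section{Uniqueness and stability in arbitrary dimension}\label{sec:unique}

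\subsection{A local bound independent of the initial datum}

Embed $M$ smoothly in a Euclidean space. For $x_0\in M$ and $0<r\le1$ set
\[
\omega(x)=\bigl(1+|x-x_0|^2/r^2\bigr)^{-d},\qquad \|z\|_{p,\omega}^p=r^{-d}\int_M\omega|z|^p .
\]
Then $r|\nabla\omega|+r^2|\Delta\omega|\le C\omega$ and $\int\omega\le Cr^d$.

\begin{proposition}\label{prop:local}
For $1\le p<q$, every weak solution satisfies
\[
\|u(t)\|_{p,\omega}\le C\bigl(t^{-1/(q-2)}+r^{-4/(q-2)}+\|\ur\|_{q,\omega}\bigr),\qquad 0<t\le T,
\]
where $C$ depends only on $p$ and on structural constants.
\end{proposition}

\begin{proof}
Let $B(s)=\int_0^sb$, so that $B\ge0$ and $B(s)\ge c|s|^q-C$. Put
\[
\Phi(z)=r^{-d}\int\omega\Bigl(\frac\mu2|\Delta z|^2+\lambda B(z)\Bigr),\qquad H=r^{-4/(q-2)}+\|\ur\|_{q,\omega}\ge1 .
\]
The functional $\Phi$ is convex and $C^1$ on $\mathcal Y$.

\step{Step 1: an approximate variational inequality.}
We claim that for $0<\delta\le\frac12$, a.e.\ $t$ and all $y\in\mathcal Y$,
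\begin{equation}\label{evi}
r^{-d}\langle\partial_tu,\omega(u-y)\rangle\le(1+\delta)\Phi(y)-(1-\delta)\Phi(u)+C_\delta H^q .
\end{equation}
Put $z=u-y$ and $S=\Phi(u)+\Phi(y)+H^q$, and take $\varphi=\omega z$ in \eqref{weak}. By convexity, the terms $-\mu\omega\Delta u\Delta z$ and $-\omega\lambda b(u)z$ contribute at most $\Phi(y)-\Phi(u)$. The other terms are bounded by a constant times
\[
\bigl(\|W'(u)\|_{2,\omega}+\|\nabla u\|_{2,\omega}\bigr)\|\Delta z\|_{2,\omega}
+\|\mathfrak m\|_{2,\omega}\bigl(r^{-1}\|\nabla z\|_{2,\omega}+r^{-2}\|z\|_{2,\omega}\bigr)+H^{q-1}\|z\|_{q,\omega}.
\]
For $\zeta\in\{u,z\}$ we have $\|\Delta\zeta\|_{2,\omega}\le CS^{1/2}$ and $\|\zeta\|_{q,\omega}\le CS^{1/q}$. Integration by parts gives
\[
\|\nabla\zeta\|_{2,\omega}^2\le C\|\zeta\|_{2,\omega}\|\Delta\zeta\|_{2,\omega}+Cr^{-2}\|\zeta\|_{2,\omega}^2 .
\]
Since $r^{-1}\le H^{(q-2)/4}$, it follows that
\[
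r^{-1}\|\nabla\zeta\|_{2,\omega}+r^{-2}\|\zeta\|_{2,\omega}\le C\bigl(H^{\frac{q-2}4}S^{\frac14+\frac1{2q}}+H^{\frac{q-2}2}S^{\frac1q}\bigr).
\]
Also $\|W'(u)\|_{2,\omega}\le CS^{3/q}$ with $3/q<1/2$, and so $\|\mathfrak m\|_{2,\omega}\le CS^{1/2}$. By Young's inequality the other terms total at most $\delta S+C_\delta H^q$. This proves \eqref{evi}.

\step{Step 2: the $L^2$ bound.}
Taking $y=0$ gives $\frac d{dt}\|u\|_{2,\omega}^2+c\|u\|_{2,\omega}^q\le CH^q$. Hence
\[
\|u(t)\|_{2,\omega}\le Ch,\qquad h:=H+t^{-1/(q-2)} .
\]

\step{Step 3: comparison with a time average.}
Fix $t$. Put $\tau_0=\frac12h^{2-q}\le t/2$ and let $0<\tau\le\tau_0$. For $s\in[t-\tau_0,t]$ set $\theta(s)=t+\tau-s$, and define $y\in H^1(t-\tau_0,t;\mathcal Y)$ by
\[
y'=\frac{u-y}{\theta},\qquad y(t-\tau_0)=0 .
\]
Convexity gives $\frac d{ds}\Phi(y)\le(\Phi(u)-\Phi(y))/\theta$. Consider
\[
J=\Phi(y)+\frac{\|u-y\|_{2,\omega}^2}{2(1-\delta)\theta}.
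\]
When we differentiate $J$ and use \eqref{evi}, the terms containing $\Phi(u)$ cancel. Those containing $\|u-y\|_{2,\omega}^2$ have a negative sum. With $\varepsilon=2\delta/(1-\delta)$ we obtain
\[
J'\le\frac{\varepsilon J+C_\delta h^q}{\theta}.
\]
Step 2 gives $J(t-\tau_0)\le Ch^q$, so $J(t)\le C_\delta h^q(\tau_0/\tau)^\varepsilon$. Therefore
\[
\|y(t)\|_{q,\omega}^q\le C_\delta h^q(\tau_0/\tau)^{\varepsilon},\qquad
\|u(t)-y(t)\|_{2,\omega}^2\le C_\delta h^2(\tau/\tau_0)^{1-\varepsilon}.
\]
For $L\ge1$ choose $\tau=\tau_0L^{2-q}$. Chebyshev's inequality yields
\[
r^{-d}\int_{\{|u(t)|>2Lh\}}\omega\le C_\delta L^{-q+\varepsilon(q-2)} .
\]
Choose $\delta$ so that $q-\varepsilon(q-2)>p$, and integrate in $L$.
\end{proof}

\subsection{The stability theorem}

Define
\[
\mathfrak M(\ur)=\limsup_{r\to0}\ \sup_{x\in M}\ r^{q-d}\int_{B_r(x)}|\ur|^q .
\]
If $d\le q$, this number vanishes for every $\ur\in L^q$. If $d>q$, it vanishes for $\ur\in L^d$, by H\"older's inequality.

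\begin{theorem}[Uniqueness and stability]\label{thm:unique}
There is a structural constant $\varepsilon_0>0$ with the following property. Assume one of the conditions
\begin{enumerate}[(A)]
\item $\mathfrak M(\ur)\le\varepsilon_0$;
\item $(b(r)-b(s))(r-s)\ge\bigl(c(|r|+|s|)^\gamma-C\bigr)(r-s)^2$ for all $r,s$, with some $c>0$ and $\gamma>4$.
\end{enumerate}
Let $u$ be a weak solution with data $(\ui,\ur)$. Let $v$ be a weak solution with the same classifier and any data $(v_{\mathrm{in}},\vr)\in L^2\times L^q$. Then
\begin{equation}\label{stab}
\|u-v\|_E^2\le C_T\Bigl(\|\ui-v_{\mathrm{in}}\|^2+\|\lambda(b(\ur)-b(\vr))\|_{H^{-2}}^2\Bigr).
\end{equation}
The constant $C_T$ depends only on $T$, on structural constants, and on $\ur$ in case (A) or $b$ in case (B). The state $u$ and the flux $\xi|\nabla u|$ are uniquely determined by the data.
\end{theorem}

The power law satisfies (B) with $\gamma=q-2$.

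\begin{proof}
\textbf{Step 1: a pointwise inequality.}
For every $\varepsilon>0$,
\begin{equation}\label{point}
(r^3-s^3)^2\le\varepsilon(b(r)-b(s))(r-s)+(Cr^4+C_\varepsilon)(r-s)^2 .
\end{equation}
Indeed, if $|s|\ge L(1+|r|)$ with $L$ large and structural, then $(b(r)-b(s))(r-s)\ge c|s|^q$, while the left side is at most $4s^6$. So \eqref{point} holds unless $|s|\le L(1+|r|)+C_\varepsilon$, and in that range it is clear. Under (B), inequality \eqref{point} holds without the term $Cr^4$.

\step{Step 2: the quartic potential.}
Assume (A). A dyadic decomposition of $\omega$ gives
\[
\limsup_{r\to0}\sup_{x_0}r\|\ur\|_{q,\omega}\le C\varepsilon_0^{1/q}.
\]
Also $r^{1-4/(q-2)}\to0$ as $r\to0$. By Proposition~\ref{prop:local} there is $\rho_0=\rho_0(\ur)>0$ such that
\[
r\|u(t)\|_{5,\omega}\le C\varepsilon_0^{1/q}\qquad\text{for }r\le\min\{\rho_0,\varepsilon_0^{1/q}t^{1/(q-2)}\}.
\]
With $w=u-v$, Lemma~\ref{lem:FP} now gives
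\[
\int u^4w^2\le C\varepsilon_0^{4/q}\|\Delta w\|^2+C_{\rho_0}\bigl(1+t^{-4/(q-2)}\bigr)\|w\|^2 .
\]

\step{Step 3: Gronwall's inequality.}
Insert Steps 1 and 2 into \eqref{diff}, with $\varepsilon$ and $\varepsilon_0$ small. In both cases, and even for different classifiers, we find
\begin{multline}\label{gron}
\frac d{dt}\|w\|^2+\frac\mu2\|\Delta w\|^2+\int\lambda(b(u)-b(v))w\\
\le C\bigl(1+t^{-4/(q-2)}\bigr)\|w\|^2+C\|F\|_{H^{-2}}^2-2\nu\int(\xi-\xi')|\nabla u|\Delta w .
\end{multline}
For a common classifier the last term is non-positive. The coefficient of $\|w\|^2$ is integrable because $q>6$. This proves \eqref{stab}.

\step{Step 4: the flux.}
Let $(u,\xi)$ and $(u,\xi')$ solve the same problem. For a.e.\ $t$, the function $(\xi-\xi')|\nabla u|$ is orthogonal to the range of $\Delta$. It is therefore zero if $\partial M\neq\emptyset$, and constant otherwise. In the closed case the constant vanishes too. Either $u(t)$ is constant, or $\{\Delta u(t)\ne0\}$ has positive measure, and $\xi=\xi'$ on that set.
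\end{proof}

\section{The steep-classifier limit and its optimal rate}\label{sec:rate}

\begin{theorem}\label{thm:rate}
Assume (A) or (B). Let $u_N$ and $(u,\xi)$ be the solutions for $a_N$ and for $\Sign$, with the same data. Then
\[
\|u_N-u\|_E\le CN^{-1/2},
\]
and the whole family $a_N(\Delta u_N)|\nabla u_N|$ converges weakly in $L^2(Q_T)$ to $\xi|\nabla u|$.

On every flat torus, with $b(r)=|r|^{q-2}r$, there are bounded data for which
\[
\|u_N-u\|_{L^2(0,T;H^2)}\ge cN^{-1/2}\qquad\text{for all large }N.
\]
\end{theorem}

\begin{proof}
\textbf{Step 1: the upper bound.}
For $\xi\in\Sign(s)$ and $r\in\R$,
\[
(\xi-a_N(r))(s-r)\ge a_N(r)r-|r|\ge-\frac2{\pi N}.
\]
So \eqref{gron}, with $v=u_N$, gives
\begin{equation}\label{rate}
\|u_N-u\|_E^2+\int_{Q_T}(b(u_N)-b(u))(u_N-u)\le\frac CN\int_{Q_T}|\nabla u| .
\end{equation}
Every weak-$*$ cluster point of $a_N(\Delta u_N)$ is then a multiplier for $u$. Uniqueness of the flux gives the weak convergence.

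\step{Step 2: a stationary solution.}
Choose a smooth periodic function $U(x_1)$ whose derivative consists of one positive and one negative hump, separated by intervals where it vanishes. On each hump let $|U'|$ increase, stay constant for a while, and then decrease. Thus $|U'|$ is smooth.

Choose a smooth $\xi\in\Sign(U'')$ such that $\xi=\pm1$ on two intervals $J_\pm$ inside the flat top of the positive hump. The corresponding $\mathfrak m$ is smooth. Define $\ur$ by $b(\ur)=b(U)-\lambda^{-1}\Delta\mathfrak m$, and put $\ui=U$. Then $u=U$.

\step{Step 3: the lower bound.}
Put $w=u_N-U$ and $e=\|w\|_{L^2(0,T;H^2)}$. Choose a smooth periodic $\psi(x_1)$ such that $\psi''\not\equiv0$ is supported in $J_+\cup J_-$ and $\xi\psi''\ge0$. Choose also $0\le\theta\in C_c^\infty(0,T)$ with $\theta\not\equiv0$. We have
\[
|u_N^3-U^3|+|b(u_N)-b(U)|\le C|w|+C(b(u_N)-b(U))w .
\]
Test the difference of the equations with $\theta\psi$. On the support of $\psi''$ we have $\Delta u_N=\Delta w$, and $|U'|$ is a positive constant. Using \eqref{rate} we obtain
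\[
\int_{Q_T}\theta\psi''\bigl(\xi-a_N(\Delta w)\bigr)\le C(e+N^{-1}).
\]
The integrand is at least $c\,\theta|\psi''|/(1+N|\Delta w|)$. By Jensen's inequality the integral is at least $c/(1+Ne)$. Hence $N(e+N^{-1})^2\ge c$.
\end{proof}

\section{Non-uniqueness above the threshold}\label{sec:non}

\begin{theorem}\label{thm:non}
Let $d>q>6$, and let $M,\mu,\nu,\lambda,\mathcal A$ and $T$ be arbitrary. There exist a locally Lipschitz law $b$ satisfying Assumption~\ref{ass}, a point $x_*\in M$, and functions $U\in H_D^2$ and $\ur$ with
\[
|U|+|\ur|\le C/\dist(\cdot,x_*),
\]
such that \eqref{eq} with $\ui=U$ has both the stationary solution $U$ and a weak solution $u\ne U$.
\end{theorem}

\begin{corollary}
Fix $q>6$ and $M,\mu,\nu,\lambda,\mathcal A,T$. The state is unique for all admissible $b$, $\ui$ and $\ur$ if and only if $d\le q$.
\end{corollary}

Note that $d\ge7$ in Theorem~\ref{thm:non}. Rescaling the metric and time, we may assume $\mu=1$. Let $x_*$ be an interior Lebesgue point of $\lambda$, and use normal coordinates centred there. Moving a constant factor into $b$, we may assume that the Lebesgue value is $1$. Put
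\[
\Lambda=10^3/\lambda_*,\qquad \sigma=\operatorname{sgn}x_1 .
\]

The solution $U$ will be built from nested annular cells. In each cell, $b$ produces a bounded force that pushes $\sigma(u-U)$ upwards where it is negative. Between two cells, $b$ produces a wall on which $u-U$ vanishes and its slope has a prescribed sign. One test function will show that the force feeds itself. A second will show that it must then be felt beyond the wall.

\subsection{A test function with reversed sign}

Let $S_m$ be the reflection $x_1\mapsto-x_1$ followed by the rotation through $\pi/m$ in the $(x_2,x_3)$-plane, where $m\ge2$. Call $\Psi$ \emph{skew} if $\Psi\circ S_m=-\Psi$. A skew $C^1$ function vanishes at $0$, and its gradient there is parallel to $e_1$.

\begin{lemma}\label{lem:free}
There are $m\ge2$, $V_1>0$, disjoint $S_m$-invariant Lipschitz sets $\Sigma,P\subset\{1\le|x|\le6\}$, and a bounded skew function $G$ vanishing off $P$, with $\sigma G\le0$, such that the equation
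\[
\Delta^2\Psi_\infty-V_1\mathbf 1_\Sigma\Delta\Psi_\infty=G\qquad\text{in }\R^d
\]
has a skew solution satisfying
\[
\inf_P\sigma\Psi_\infty>0,\qquad \partial_1\Psi_\infty(0)>0,\qquad
\Psi_\infty=c\,x_1|x|^{2-d}+O(|x|^{2-d})\quad\text{as }|x|\to\infty .
\]
Here $c>0$, the expansion may be differentiated, and $\overline P$ does not meet $\{x_1=0\}$.
\end{lemma}

\begin{proof}
\textbf{Step 1: interlocking fins.}
Write $x=(x_1,x')$ and $x'=(s\cos\theta,s\sin\theta,y)$. Put $A_\rho=\{(s-3)^2+|y|^2<\rho^2\}$ and $\langle\theta\rangle=\dist(\theta,\frac{2\pi}m\mathbb Z)$. Define
\begin{align*}
F&=\{-3<mx_1\le4,\ x'\in A_1,\ m\langle\theta\rangle<1\},\\
P_0&=\{-2<mx_1<-1,\ x'\in A_{1/2},\ m\langle\theta\rangle<\tfrac12\},\\
\Sigma&=\{m|x_1|\le4,\ x'\in A_2\}\setminus(F\cup S_mF),\qquad P=P_0\cup S_mP_0 .
\end{align*}
The sets $F$ and $S_mF$ are disjoint. The fins $F$ open into the upper half-space, but the set $P_0\subset F$ lies below the plane $x_1=0$.

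Let $h_+$ minimise the Dirichlet integral in $\dot H^1(\R^d)$, subject to $h_+=1$ on $P_0$ and $h_+=0$ on $\Sigma\cup S_mP_0$. Then $0\le h_+\le\min\{1,(6/|x|)^{d-2}\}$. Put $h_m=h_+-h_+\circ S_m$.

\step{Step 2: the limit $m\to\infty$.}
Along a subsequence, $h_+$ converges locally uniformly off $\{0\}\times\overline A_2$ to a harmonic function $H$. Hence
\[
h_m\to h_*=H(x_1,x')-H(-x_1,x').
\]
A Harnack chain at scale $1/m$ through a fin gives $h_+\ge c$ on $\{5/m\}\times A_{1/4}$, uniformly in $m$. Comparison with a Poisson integral shows that $\liminf_{x_1\downarrow0}H\ge c$ over $A_{1/4}$.

Next let $B_\rho(x_0')\subset A_2$, and put $z=3/m-x_1$. The function
\[
\rho^{-2}\bigl(|x'-x_0'|^2+d\,z(4\rho-z)\bigr)
\]
is superharmonic. Consider the part of $(\{x_1<-4/m\}\cup S_mF)\setminus S_m\overline P_0$ where $|x'-x_0'|<\rho$ and $x_1>-\rho$. For large $m$ this function dominates $h_+$ on the boundary of that part, and hence inside. So $H(x_1,x_0')\to0$ as $x_1\uparrow0$.

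Thus $h_*$ is bounded and harmonic in $\{x_1>0\}$. Its boundary values are non-negative a.e., and positive over $A_{1/4}$. Therefore $\sigma h_*>0$ for $x_1\ne0$.

\step{Step 3: the potential.}
By dominated convergence, $\Psi_m=(-\Delta)^{-1}h_m$ tends to $\Psi_*=(-\Delta)^{-1}h_*$ in $C^1_{\rm loc}$. On the plane $x_1=0$ the Newton kernel gives $\Psi_*=0$ and $\partial_1\Psi_*>0$.

On that plane $\Psi_m$ changes sign under the rotation through $\pi/m$, and its tangential gradient tends to zero. Hence $\Psi_m(0,x')=o(1/m)$ on $A_2$. Since $1/m\le|x_1|\le2/m$ on $P$, we get for large $m$
\begin{equation}\label{three}
\inf_P\sigma\Psi_m>0,\qquad\partial_1\Psi_m(0)>0,\qquad\int_{|x|=7}x_1h_m>0 .
\end{equation}
Fix such an $m$.

\step{Step 4: penalisation.}
Let $h\in\dot H^1$ minimise
\[
\int|\nabla h|^2+V_1\int_\Sigma h^2+V_1\int_P(h+\sigma)^2 .
\]
Then $h$ is skew, $|h|\le\min\{1,(6/|x|)^{d-2}\}$, and
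\[
-\Delta h+V_1\mathbf 1_\Sigma h=G:=-V_1\mathbf 1_P(h+\sigma),\qquad\sigma G\le0 .
\]
As $V_1\to\infty$ we have $h\to h_m$ in $\dot H^1$. So for large $V_1$, the inequalities \eqref{three} hold for $h$ and $\Psi_\infty=(-\Delta)^{-1}h$.

Finally, $\Psi_\infty$ is the biharmonic potential of a compactly supported skew function. Its multipole expansion therefore begins with $cx_1|x|^{2-d}$, where $c$ is a positive multiple of $\int_{|x|=7}x_1h$.
\end{proof}

\subsection{The model cell}

For large $R$ and small $\epsilon$ put
\[
\Omega=\{\epsilon<|x|<R\},\qquad K=R/\epsilon,\qquad U_1=\sqrt{V_1/3},\qquad U_0=4U_1/K .
\]
Let $(V,D)=(V_1,0)$ on $\Sigma$ and $(V,D)=(3U_0^2,\Lambda U_0^4)$ elsewhere. Define
\[
\cL=\Delta^2-V\Delta+D
\]
on $\Omega$, with the clamped conditions $\varphi=\partial_r\varphi=0$. A \emph{profile} is a smooth function $\phi\not\equiv0$ on the unit sphere that depends only on $x_1$, is odd, is supported in $\{|x_1|\ge\frac12\}$, and satisfies $\sigma\phi\ge0$.

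\begin{lemma}\label{lem:cell}
The numbers $R$ and $\epsilon$ can be chosen, with $K$ large, so that the following hold.
\begin{enumerate}[(a)]
\item $\|e^{-t\cL}\psi\|_{C^2(\overline\Omega)}\le Ct^{-3/4}e^{-ct}\|\psi\|_\infty$ for $t>0$.
\item The clamped solution of $\cL\Psi=G$ satisfies $\inf_P\sigma\Psi>0$. Moreover, $\sigma\Delta\Psi>0$ on $\partial\Omega\cap\{|x_1|\ge|x|/2\}$.
\item For every profile $\phi$, let $\Psi'$ solve $\cL\Psi'=0$ with $\Psi'=0$ on $\partial\Omega$, $\partial_r\Psi'=0$ on $|x|=\epsilon$, and $\partial_r\Psi'=-\phi(x/R)$ on $|x|=R$. Then $\inf_P\sigma\Psi'>0$, and $\sigma\Delta\Psi'>0$ on $\{|x|=\epsilon,\ |x_1|\ge\epsilon/2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: uniform invertibility.}
We claim that for $R\ge R_0$, $\epsilon\le\epsilon_0'$ and $\operatorname{Re}s\ge0$,
\begin{equation}\label{res}
\|\Delta Y\|\le C\|(s+\cL)Y\|_*\qquad\text{for }Y\in H_0^2(B_R)\text{ or }Y\in H_0^2(\Omega).
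\end{equation}
Here $\|\cdot\|_*$ is the norm dual to $\|\Delta\cdot\|$ on the space in question. On the ball we allow $\epsilon=0$, that is, $U_0=0$.

Otherwise there are sequences with $R\to\infty$, $\epsilon\to0$, $\|\Delta Y\|=1$ and $\|(s+\cL)Y\|_*\to0$. Test with $\overline Y$, and use $U_0^2R^2\to0$ and the Poincar\'e and Sobolev inequalities. This gives $\|Y\|_{L^2(\Sigma)}\ge c$ and $|s|\|Y\|^2\le C$. In particular $s$ is bounded.

Points have zero $H^2$ capacity. So a subsequence has a weak limit $0\ne Y\in\dot H^2(\R^d)$ satisfying
\[
sY+(V_1\mathbf 1_\Sigma-\Delta)h=0,\qquad h=-\Delta Y,
\]
with $Y\in L^2$ if $s\ne0$. Hence $h\in H^2$. Testing with $\overline h$ gives $s\|\nabla Y\|^2+V_1\int_\Sigma|h|^2+\|\nabla h\|^2=0$, where the first term is absent if $s=0$. So $h=0$, a contradiction.

The operator $-\cL$ generates an analytic semigroup on $L^p(\Omega)$, with domain $W^{4,p}\cap W_0^{2,p}$ and compact resolvent \cite{Lunardi}. By \eqref{res} the spectrum of $\cL$ lies in $\{\operatorname{Re}>0\}$. For $p>d$ we have $W^{3,p}\subset C^2$, and (a) follows. By uniqueness, all solutions below are skew.

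\step{Step 2: the ball, with $U_0=0$ and $R\to\infty$.}
Let $Z$ be biharmonic in $B_R$, with the same boundary value and normal derivative as $\Psi_\infty$. The clamped solution of $\cL\Psi=G$ is $\Psi_\infty-Z-Y$, where $Y$ is clamped and $\cL Y=V\Delta Z$.

By scaling, $|\nabla^jZ|\le CR^{3-d-j}$. Near $r=|x|=1$ we have, in $C^2$,
\[
R^{d-3}(\Psi_\infty-Z)(Rx)\to c\,x_1\Bigl(r^{2-d}-\frac d2+\frac{d-2}2r^2\Bigr).
\]
The Laplacian of the limit equals $cd(d-2)x_1$ on $r=1$. By \eqref{res}, $\|\Delta Y\|\le CR^{1-d}$. Boundary estimates for biharmonic functions then give $\Delta Y=O(R^{1-d-d/2})$ on $\partial B_R$. Also $Z,Y\to0$ in $C^1_{\rm loc}$.

For (c), let $\mathcal P\phi$ be the harmonic extension of $\phi$, and put
\[
Z'(x)=\frac R2\Bigl(1-\frac{|x|^2}{R^2}\Bigr)\mathcal P\phi(x/R).
\]
This function is biharmonic and has the required data on $\partial B_R$. Normalise $\phi$ by $\partial_1Z'(0)=1$, so that $\|\phi\|_{L^1}\le C$. Then $Z'\to x_1$ in $C^2_{\rm loc}$, uniformly in $\phi$. By \eqref{res}, the clamped correction $Y'$ with $\cL Y'=V\Delta Z'$ tends to $0$ in $C^1_{\rm loc}$.

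We can therefore fix $R$ so that both solutions on the ball have the stated sign on $P$ and a positive $x_1$-derivative at $0$. In addition, $\Delta\Psi$ has the stated sign on $\partial B_R$. All bounds are uniform in the normalised profile.

\step{Step 3: the limit $\epsilon\to0$.}
First keep the ball and switch on $U_0=O(\epsilon)$. The first solution changes by $o(1)$ in $C^2(\overline B_R)$. The second changes by $o(1)$ in $C^1_{\rm loc}$, uniformly in $\phi$. To see this, note that its integral against a function $\psi$ with $|\psi|\le1$ equals $\pm\int_{\partial B_R}\phi\,\Delta\zeta$, where $\zeta$ is the clamped solution of the transposed equation with source $\psi$. The trace of $\Delta\zeta$ converges uniformly. This gives convergence in $L^1$, and interior estimates do the rest.

Now remove $B_\epsilon$. Let $\widehat\Psi$ be either solution on the ball, and let $\zeta_\epsilon$ be a cut-off equal to $1$ on $B_\epsilon$ and supported in $B_{2\epsilon}$. The solution on $\Omega$ is $(1-\zeta_\epsilon)\widehat\Psi+Y$ with $Y$ clamped. Since $\widehat\Psi(0)=0$, estimate \eqref{res} gives $\|\Delta Y\|\le C\epsilon^{(d-2)/2}$. So the signs on $P$ and on $\partial B_R$ persist.

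Under the rescaling $f\mapsto\epsilon^{-1}f(\epsilon\,\cdot)$, the function $Y$ stays bounded in $\dot H^2$. The rescaled solution thus tends to the unique clamped biharmonic function on $\{r>1\}$ that differs from $\gamma x_1$ by an element of $\dot H^2$, where $\gamma=\lim\partial_1\widehat\Psi(0)>0$. This function is
\[
\gamma x_1\Bigl(1-\frac d2r^{2-d}+\frac{d-2}2r^{-d}\Bigr).
\]
The convergence holds in $C^2$ near $r=1$, and the Laplacian of the limit there is $\gamma d(d-2)x_1$. This proves (b) and (c).
\end{proof}

\subsection{The anchoring law and the stationary solution}

Fix $R$ and $\epsilon$ as in Lemma~\ref{lem:cell}. Fix $\Lambda_P$ so that $|G|\le\frac12\Lambda_P\sigma\Psi$ on $P$. Two small numbers $\eta,\vartheta\in(0,\frac12)$ will be chosen in Section~\ref{sec:cascade}. Put
\[
\varrho(x,w)=\Lambda_P\mathbf 1_P\min\{(\sigma w)_-,\eta\},\qquad
\mathcal C=\{|x_1|>(1-\vartheta)|x|\}.
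\]
Let $\Gamma_k=\{x\in\Omega:\dist(x,\partial\Omega)<1/k\}$, and define on $\Omega\setminus\Sigma$
\[
e_k(x,w)=\begin{cases}
-\sigma\varrho(x,w)&\text{on }P,\\
-k^4\sigma(\sigma w)_-&\text{on }\Gamma_k\cap\mathcal C,\\
k^4w&\text{on }\Gamma_k\setminus\mathcal C,\\
0&\text{elsewhere.}
\end{cases}
\]
As $x$ varies, $e_k(x,\cdot)$ runs through six non-decreasing Lipschitz functions $e_{k,0},\dots,e_{k,5}$. Let $E_{k,i}$ be the set where it equals $e_{k,i}$.

For $k\ge k_1$, with $k_1$ large, put $\ell_k=K^{-k}$. The cells $\Omega_k=\ell_k\Omega$ fill a punctured ball, up to the spheres that separate them. Set
\[
p_{k,i}=U_0\ell_k^{-1}+3i\ell_k^{-3/4},\qquad s_k=\tfrac12U_0(\ell_k^{-1}+\ell_{k-1}^{-1}).
\]

\step{The law.}
Let $b$ be odd, with $b'(r)=\Lambda r^4$ for $r\ge0$ apart from the following changes for each $k$.
\begin{enumerate}[(1)]
\item On $Z_k=\{|r-U_1\ell_k^{-1}|\le\ell_k^{-1/2}\}$, put $b'=0$.
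\item On $\{|r-p_{k,i}|\le\ell_k^{-3/4}\}$, add $\ell_k^{-4}e_{k,i}'\bigl((-1)^k\ell_k^{1/2}(r-p_{k,i})\bigr)$ to $b'$.
\item On $\{|r-s_k|\le\ell_k^{q}\}$, add $\ell_k^{1-2q}$ to $b'$.
\end{enumerate}
We call (3) the \emph{jumps}. They have height $2\ell_k^{1-q}$ and occur at $s_k\asymp\ell_k^{-1}$. Hence $b(r)\asymp r^{q-1}$ for large $r$, and $b$ is admissible.

\step{An approximate state.}
Let $U^0$ be smooth off $x_*$ and compactly supported in the chart, with the following properties.
\begin{itemize}
\item It equals $p_{k,i}$ on $\ell_kE_{k,i}$ and $U_1/\ell_k$ on $\ell_k\Sigma$, except within distance $k^{-20}\ell_k$ of the boundaries of these sets. We call the exceptional part the \emph{transition set}.
\item On $\Omega_k$ we have $|\nabla^jU^0|\le Ck^C\ell_k^{-1-j}$ for $j\le4$.
\item On the cells, $U^0$ is the sum of a monotone radial function and a smoothing of the step function with values $p_{k,i}-U_0/\ell_k$ and $(U_1-U_0)/\ell_k$. The radial function equals $U_0/\ell_k$ on $\Omega_k$ outside the transition set. Within distance $ck^{-20}\ell_k$ of the sphere $|x|=R\ell_k$ it is affine in $|x|$, with slope $\asymp-k^{20}\ell_k^{-2}$, and on that sphere it equals $s_k$.
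\end{itemize}

\step{The exact state.}
We correct $U^0$ so that the active term is absorbed. For $\gamma\ge0$ and $y\in\R$, there is a unique $z$ with $y\in z+\nu\gamma\mathcal A(z)$. The function $\chi(y,\gamma)=(y-z)/\nu$ is Lipschitz, and $|\chi|\le M_a\gamma$.

Let $p=d/2.05$, so that $p>2$ and $\nabla U^0\in L^p$. With Dirichlet conditions if $\partial M\ne\emptyset$, we have $\|(\kappa-\Delta)^{-1}\|_{L^p\to W^{1,p}}\le C\kappa^{-1/2}$. For large $\kappa$, Schauder's theorem in a ball of $W^{1,p}$ therefore gives $Y\in W^{2,p}$ with
\[
(\kappa-\Delta)Y=\nu\chi\bigl(\Delta U^0+\kappa Y,\ |\nabla(U^0+Y)|\bigr).
\]
Put $U=U^0+Y$. Then $\Delta U=z$, so $\chi\in\mathcal A(\Delta U)|\nabla U|$. The chemical potential of $U$ is
\[
\mathfrak m=W'(U)-\Delta U^0-\kappa Y .
\]

Let $\bar Y=\ell_kY(\ell_k\cdot)$. On any fixed annulus, Sobolev's inequality gives $\|\bar Y\|_{L^p}\le C\ell_k^{0.95}$, and the equation gives $|\Delta\bar Y|\le C\ell_k(|\bar Y|+|\nabla\bar Y|+k^C)$. By interior estimates,
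\begin{equation}\label{Y}
\|\bar Y\|_{W^{2,s}}\le C_s\ell_k^{0.9}\qquad\text{for every }s<\infty .
\end{equation}
Consequently $|\Delta\mathfrak m|\le Ck^C\ell_k^{-5}$ on $\Omega_k$, and $\Delta\mathfrak m$ is bounded away from $x_*$. Since $d\ge7$, we have $U\in H_D^2$ and $\mathfrak m\in W^{2,q'}$. Also $\mathfrak m=0$ on $\partial M$.

Let $\ur(x)$ be the least solution of $b(\ur)=b(U)-\lambda^{-1}\Delta\mathfrak m$. Since $q-1>5$, we have $|U|+|\ur|\le C/\dist(\cdot,x_*)$. This bound lies in $L^q$ because $d>q$. Thus $U$ is a stationary weak solution.

\subsection{The rescaled problem}

Let $\tau$ be large, and fix a non-zero $0\le\varphi_0\in C_c^\infty(P\cap\{x_1>0\})$. Let $u^n$ be a weak solution with initial datum
\[
U+(-1)^n\tau^{-4}\ell_n^{-1/2}\varphi_0(x/\ell_n).
\]
For $k\le n$ define
\[
w_k(t,x)=(-1)^k\ell_k^{1/2}(u^n-U)(\ell_k^4t,\ell_kx).
\]
We say that level $k$ is \emph{excited} for $u^n$ if $\int_0^\tau\int_\Omega w_k^2\ge\tau^{-8}$.

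We write $\mathcal O=\{R<|x|<2R\}$ and $\mathbf n$ for the outer normal of $\Omega$. An \emph{admissible test function} is a $C^{1,1}$ function $\varphi$, supported in $\{\epsilon\le|x|<3R/2\}$ and vanishing on $\partial\Omega$, such that
\begin{equation}\label{cone}
\partial_{\mathbf n}\varphi=0\ \text{ on }\partial\Omega\setminus\mathcal C,\qquad
\sigma\partial_{\mathbf n}\varphi\le0\ \text{ on }\partial\Omega\cap\mathcal C .
\end{equation}

\begin{lemma}\label{lem:limit}
Let $k\to\infty$ and $n=n(k)\ge k$, and suppose that level $k-1$ is not excited. Assume either that always $n=k$, and put $\alpha=\tau^{-4}$, or that always $n>k$, and put $\alpha=0$. If $\tau$ is large, a subsequence of $w_k$ converges in $L^2((0,2\tau)\times\Omega)$ to a function $w$, defined on $(0,2\tau)\times B_{2R}$, with the following properties.
\begin{enumerate}[(a)]
\item With constants independent of $\tau,\eta,\vartheta$,
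\[
\int_0^{2\tau}\!\!\int_{\mathcal O}w^2\le C\tau^{-8},\qquad
\sup_t\Bigl(\|w(t)\|_{L^2(B_{3R/2})}^2+\int_t^{t+1}\|w\|_{H^2(B_{3R/2})}^2\Bigr)\le C .
\]
\item For a.e.\ $t$, the function $w$ vanishes on $\partial\Omega$ and satisfies \eqref{cone}.
\item We have $w(0)=\alpha\varphi_0$ on $\{|x|>\epsilon\}$, and for every admissible $\varphi$
\begin{equation}\label{vi}
\frac d{dt}\int w\varphi+\int(\Delta w-Vw)\Delta\varphi+\int Dw\varphi+\int_\Sigma\beta_\Sigma(w)\varphi\ge\int\sigma\varrho(x,w)\varphi .
\end{equation}
Here $\beta_\Sigma(w)=\Lambda U_1^4(|w|-1)_+\operatorname{sgn}w$, and $V,D$ are extended by suitable constants to $\mathcal O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\ell=\ell_k$ and $\bar U=\ell U(\ell\,\cdot)$. In the rescaled metric, which converges smoothly to the Euclidean one,
\[
\partial_tw_k+\Delta^2w_k=\Delta(F_k+F_k')-\beta_k,
\]
where
\[
F_k=(-1)^k\ell^{5/2}\bigl((u^n)^3-U^3\bigr),\qquad
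\beta_k=(-1)^k\ell^{9/2}\lambda\bigl(b(u^n)-b(U)\bigr).
\]
The term $F_k'$ contains the linear part of $W'$ and the active flux. It satisfies
\[
|F_k'|\le C\ell(|w_k|+|\nabla w_k|)+C\ell^{1/2}|\nabla\bar U|,
\]
and the last summand tends to $0$ in $L^2(B_{2R})$.

\step{Step 1: the local energy bound.}
Let $x\in\Omega_j$, and let $J$ be the interval between $U(x)$ and $u^n(t,x)$. Let $\mathcal Z$ be the union of the intervals $\pm Z_i$. If $J$ meets one of these intervals other than $Z_j$, it also contains an adjacent interval of the same length outside $\mathcal Z$. Hence
\[
|(u^n)^3-U^3|\le9\int_{J\setminus\mathcal Z}s^2\,ds+C\ell_j^{-5/2}.
\]
Since $b'(s)\ge\Lambda s^4$ off $\mathcal Z$, the Cauchy--Schwarz inequality gives
\[
F_k^2\le\tfrac16\beta_kw_k+C(\ell_k/\ell_j)^5\qquad\text{on }\ell_k^{-1}\Omega_j .
\]
The last term has bounded integral over $B_{2R}$, because $d>5$.

Test with $\zeta^4w_k$, where $\zeta$ equals $1$ on $B_{3R/2}$ and is supported in $B_{2R}$. For large $k$ this gives
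\[
\frac d{dt}\|\zeta^2w_k\|^2+c\|\Delta(\zeta^2w_k)\|^2+c\int\zeta^4\beta_kw_k\le C+C\int_{\mathcal O}w_k^2 .
\]
Level $k-1$ is not excited and $K^4\ge2$, so $\int_0^{2\tau}\int_{\mathcal O}w_k^2\le C\tau^{-8}$. Also $\|w_k(0)\|\le C\tau^{-4}$. Poincar\'e's inequality now gives (a) for $w_k$. In addition, $\beta_kw_k$ and $F_k^2$ are bounded in $L^1((0,2\tau)\times B_{3R/2})$. We pass to a weak limit $w$. In the rest of the proof constants may depend on $\tau,\eta,\vartheta$.

\step{Step 2: the forces.}
We work in $\{\epsilon/2<|x|<3R/2\}$. On the set $\{|w_k|>\ell^{-1/8}\}$ we have $|\beta_k|\le\ell^{1/8}\beta_kw_k$, and the measure of this set tends to zero. So $\beta_k$ and $F_k$ tend to zero in $L^1$ there.

On the complement we have $|u^n-U|\le\ell^{-5/8}$ and $F_k=3\bar U^2w_k+O(\ell^{3/8}|w_k|)$. By the construction of $b$ and by \eqref{Y}, the force $\beta_k$ there consists of the following parts.
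\begin{itemize}
\item Off the transition set it equals $\lambda$ times $Dw_k+\mathbf 1_\Sigma\beta_\Sigma(w_k)-\sigma\varrho(x,w_k)+\pi_k$, up to an error $o(1)(1+|w_k|)$. Here $\pi_k$ is the penalty of strength $\asymp k^4$. It acts in layers of thickness $\asymp1/k$ on both sides of $\partial\Omega$.
\item On the transition set, the part not due to jumps is $O(k^4|w_k|)$. That set has measure $O(k^{-20})$, so this part tends to zero in $L^1$.
\item The part $\beta_k^J$ due to a jump with rescaled level $\bar s$ lives near $\partial\Omega$. It satisfies $|\beta_k^J|\le C\ell^{11/2-q}$ and $\beta^J_kw_k\ge0$. On its support, $|\bar U-\bar s|\le C\ell^{q+1}+\ell^{1/2}|w_k|$.
\end{itemize}
In particular $\beta_k$ is bounded in $L^1$ on compact subsets of $\Omega$. The Aubin--Lions lemma gives strong convergence there. By (a), $w_k$ is bounded in $L^{2+8/d}$, so the convergence holds in $L^2((0,2\tau)\times\Omega)$.

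\step{Step 3: the walls.}
Off $\mathcal C$, the penalty acts on all of $w_k$. Over $\mathcal C$ it acts on the negative part of $\sigma w_k$ inside $\Omega$. Because of the factor $(-1)^k$, it acts on the positive part of $\sigma w_k$ in the two neighbouring cells.

Let $v_k$ denote the penalised part. The bound on $\beta_kw_k$ gives $k^4\iint\min\{v_k^2,1\}\le C$, the integral being taken over the layers. Hence, for $|z|<c$, the function $kv_k(t,x+z\mathbf n/k)$ tends to zero in measure with respect to $(t,x,z)$, where $x\in\partial\Omega$. The $H^2$ bound gives
\[
w_k(t,x+z\mathbf n/k)=w_k(t,x)+\frac zk\partial_{\mathbf n}w_k(t,x)+O(k^{-3/2})\quad\text{in }L^2 .
\]
The two traces on the right converge weakly in $L^2$. Using this formula at $z$ and at $-z$ shows that $w=0$ on $\partial\Omega$. Subtracting the two formulas and multiplying by $k$ gives \eqref{cone} for $w$.

\step{Step 4: the inequality.}
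Let $\varphi$ be admissible. Near a sphere $|x|=r_0$ of $\partial\Omega$, we have
\[
\bar U=\bar s-c_k(|x|-r_0)+O(\ell^{1/5})\quad\text{in }W^{2,s},\qquad c_k\asymp k^{20}.
\]
Define a radial displacement $\Xi_k$ by $|\Xi_k(x)|=r_0-(\bar U(x)-\bar s)/c_k$ near that sphere, and cut it off to the identity at distance $\asymp k^{-20}$. Then $\Xi_k-\mathrm{id}=O(\ell^{1/6})$ in $W^{2,s}$.

The functions $\varphi_k=\varphi\circ\Xi_k$ converge to $\varphi$ in $W^{2,s}$, and $|\varphi_k-\varphi|\le C\ell^{1/6}$. On the support of $\beta_k^J$ they satisfy $|\varphi_k|\le C|\bar U-\bar s|$. Test the equation with $\varphi_k$ times a non-negative function of $t$. By Step 2,
\[
\iint|\beta_k^J\varphi_k|\le C\ell^{13/2}+C\ell^{1/2}\iint\beta_kw_k\to0 .
\]
In the layers, $\varphi_k=(\text{signed distance})\,\partial_{\mathbf n}\varphi+O(k^{-2})$. By \eqref{cone}, the product of $\pi_k$ with the first term is non-positive. Since $\|\pi_k\|_{L^2}\le Ck^2$, the second term contributes $O(k^{-1/2})$.

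Finally, $\lambda(\ell\,\cdot)\to1$ and $3\bar U^2\to V$, boundedly and in measure. So all other terms converge, and \eqref{vi} follows.
\end{proof}

\subsection{The cascade}\label{sec:cascade}

\begin{proposition}\label{prop:cascade}
The numbers $\eta,\vartheta,\tau$ and $k_0$ can be chosen so that the following holds for all $n\ge k\ge k_0$. If $k=n$, or if level $k$ is excited for $u^n$, then level $k-1$ is excited for $u^n$.
\end{proposition}

\begin{proof}
Suppose that, for given $\eta,\vartheta,\tau$, no $k_0$ works. Lemma~\ref{lem:limit} then gives a function $w$ for which
\begin{equation}\label{alt}
\alpha=\tau^{-4}\qquad\text{or}\qquad\int_0^\tau\!\!\int_\Omega w^2\ge\tau^{-8}.
\end{equation}
We choose $\eta$ and $\vartheta$ in Step 1, and then show that \eqref{alt} is impossible for large $\tau$. Define
\[
I(t)=\alpha+\int_0^t\Bigl(\int_P\varrho(x,w)+\int_{\partial\Omega}|\partial_{\mathbf n}w|\Bigr)ds .
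\]
The measure $dI$ is understood to include an atom of mass $\alpha$ at $0$.

\step{Step 1: the cell stays in the linear regime on $\Sigma$.}
For a clamped function $\varphi$ extended by zero, equality holds in \eqref{vi}. As long as $|w|\le1$ on $\Sigma$, integration by parts gives
\begin{equation}\label{id}
\frac d{dt}\int_\Omega w\varphi=-\int_\Omega w\,\cL\varphi+\int_P\sigma\varrho\,\varphi-\int_{\partial\Omega}\partial_{\mathbf n}w\,\Delta\varphi .
\end{equation}
Take $\varphi=e^{-(t-s)\cL}\psi$ and use Lemma~\ref{lem:cell}(a). Integrating the resulting bound in time yields
\begin{equation}\label{L1}
\int_{t-1}^{t}\|w\|_{L^1(\Omega)}\le C\int_{[0,t]}e^{-c(t-s)}\,dI(s),
\end{equation}
where $w=0$ for negative times.

By Lemma~\ref{lem:limit}(a), $w$ is bounded in $L^{2+8/d}$ on unit time intervals. So on these intervals $\|w\|_{L^2}\le C\|w\|_{L^1}^\theta$ for some $\theta>0$. Inside $\Omega$, the function $w$ solves $\partial_tw+\Delta^2w=\Delta(Vw)-\widetilde Dw$ with bounded coefficients. Interior $L^p$ estimates show that $w$ is continuous on $\overline{\Sigma\cup P}$, and that
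\begin{equation}\label{sup}
\sup_{[0,t]\times(\Sigma\cup P)}|w|\le C\alpha+C\Bigl(\sup_{s\le t}\int_{[s-1,s]}dI\Bigr)^\theta .
\end{equation}
Since $\partial_{\mathbf n}w$ vanishes off $\mathcal C$, the trace theorem gives
\[
\int_{[s-1,s]}dI\le\alpha+C\eta+C|\mathcal C\cap\partial\Omega|^{1/2}.
\]
None of these constants depends on $\eta$, $\vartheta$ or $\tau$. Fix $\eta$ and $\vartheta$ so small that, for large $\tau$, the right side of \eqref{sup} is below $\frac12$. By continuity, $|w|\le1$ on $\Sigma$ throughout $[0,2\tau)$. Thus \eqref{id}--\eqref{sup} hold on this whole interval, and $I(2\tau)\le C\tau$.

From now on constants may depend on $\eta$ and $\vartheta$, but not on $\tau$.

\step{Step 2: an iteration.}
Suppose that for some $\tau'\le2\tau$ and $E\ge0$,
\begin{equation}\label{hyp}
I(t)\le C\int_t^{t+1}\|w\|_{L^1(\Omega)}+E\qquad\text{for }t\le\tau'-1 .
\end{equation}
Insert \eqref{L1} and split the integral at $t-t_0$, where $t_0$ is a large constant. We get
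\[
I(t-t_0)\le\tfrac12I(t-t_0)+C\bigl(I(t+1)-I(t-t_0)\bigr)+E .
\]
So $I(t-t_0)\le\gamma I(t+1)+CE$ with $\gamma<1$. Iterating,
\begin{equation}\label{iter}
I(t)\le Ce^{-c(\tau'-t)}I(\tau')+CE\qquad\text{for }t\le\tau' .
\end{equation}

\step{Step 3: a quiet exterior forces $I$ to be small.}
Fix a profile supported in $\mathcal C$, and take $\Psi'$ from Lemma~\ref{lem:cell}(c). Extend it by zero to $B_\epsilon$. Extend it to $\mathcal O$ by a smooth function with the same boundary value and slope on $|x|=R$, vanishing near $|x|\ge3R/2$. The result is admissible.

Insert it in \eqref{vi} and integrate by parts. Since $\cL\Psi'=0$ in $\Omega$, the signs in Lemma~\ref{lem:cell}(c) and \eqref{cone} give
\[
\int w(t)\Psi'\ge cI(t)-CE,\qquad
E=\int_0^{2\tau}\bigl(\|w\|_{L^1(\mathcal O)}+\|\partial_rw\|_{L^1(\partial B_R)}\bigr)dt .
\]
On the shell $\{R<|x|<3R/2\}$ we have $\|\partial_rw\|_{L^2(\partial B_R)}\le C\|w\|_{L^2}^{1/4}\|w\|_{H^2}^{3/4}$. Lemma~\ref{lem:limit}(a) therefore gives $E\le C\tau^{-1/8}$.

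Averaging over $(t,t+1)$ yields \eqref{hyp} with $\tau'=2\tau$ and $CE$ in place of $E$. By \eqref{iter}, $I(3\tau/2)\le C\tau^{-1/8}$. For large $\tau$, estimate \eqref{sup} now shows that $|w|\le\eta$ on $[0,3\tau/2]\times P$.

\step{Step 4: a small $I$ is exponentially small.}
For $t\le3\tau/2$ we have $\varrho=\Lambda_P(\sigma w)_-$ on $P$. Since $\sigma G\le0$,
\[
-wG=|G|\sigma w\ge-|G|\varrho/\Lambda_P\ge-\tfrac12\sigma\varrho\Psi .
\]
Take $\varphi=\Psi$ in \eqref{id}. By Lemma~\ref{lem:cell}(b) and \eqref{cone}, the boundary term is at least $c\int_{\partial\Omega}|\partial_{\mathbf n}w|$. Hence $\int_\Omega w(t)\Psi\ge cI(t)$.

So \eqref{hyp} holds with $\tau'=3\tau/2$ and $E=0$, and \eqref{iter} gives $I(\tau+1)\le Ce^{-c\tau}$. It follows that $\alpha\le Ce^{-c\tau}$. By \eqref{L1} and interpolation, also $\int_0^\tau\int_\Omega w^2\le C\tau e^{-2\theta c\tau}$. For large $\tau$ this contradicts \eqref{alt}.
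\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
Increase $k_0$ so that $\tau\ell_{k_0-1}^4\le T$. By Proposition~\ref{prop:cascade} and downward induction, level $k_0-1$ is excited for every $u^n$ with $n\ge k_0$. Hence
\[
\|u^n-U\|_{L^2(Q_T)}\ge c>0
\]
with $c$ independent of $n$. On the other hand, $\|u^n(0)-U\|\le C\ell_n^{(d-1)/2}\to0$. By Lemma~\ref{lem:diff}, a subsequence converges in $\|\cdot\|_E$ to a weak solution $u$ with $u(0)=U$. This solution differs from $U$.
\end{proof}

\subsection{Interpretation and limitations}

The reference state just constructed has $\mathfrak M(\ur)<\infty$. So the smallness in condition (A) cannot be replaced by finiteness. The law $b$ is built for the purpose. It has flat and steep pieces, and its ratio $c_2/c_0$ is large. By Theorem~\ref{thm:unique}, no such example exists for the power law.

The rate in Theorem~\ref{thm:rate} is optimal over all data. This is compatible with the faster rates fitted for one particular datum in \cite[Section 5]{MNS}. We have not treated $q\le6$, nor coefficients $\lambda$ that vanish on part of $M$.

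\end{document}
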